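\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{oprob}[thm]{Open Problem}

\newcommand{\uhr}{\mathord{\upharpoonright}}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{Partial domination and Chaitin's $\Omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chong, Hoi, Stephan and Turetsky call a set $A$ pdominant iff one partial $A$-recursive function beats almost every value of every partial recursive function at the same or a smaller argument. It is shown here that $A$ is pdominant iff $C(\Omega\uhr n)-C^A(\Omega\uhr n)$ tends to infinity. No pdominant set is low for $\Omega$ and none has hyperimmune-free degree; this answers both of their open problems. For nondecreasing $f$, there is a pdominant set relative to which the randomness deficiency of $\Omega$ is at most $f(n)+O(1)$ iff $f(n)/\log^*n$ tends to infinity. For every unbounded nondecreasing recursive $h$, some pdominant r.e.\ set lowers the prefix-free complexity of strings of length $n$ by at most $h(n)\log^*n+O(1)$. The bits of $\Omega$ at the positions in an infinite recursive set $R$ form a pdominant set iff $\sum_n2^{-|R\cap[0,n)|}$ converges.
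\end{abstract}

\maketitle

\section{Introduction}

\noindent
The growth of the functions which a set computes is one of the oldest measures of its strength as an oracle. Martin \cite{Ma66} identified the high sets as those which compute a function dominating all recursive functions. At the other end of the scale, Miller and Martin \cite{MM68} constructed nonrecursive sets of hyperimmune-free degree; every function computed by such a set is dominated by a recursive one. Chong, Hoi, Stephan and Turetsky \cite{CHST15} carried domination over to partial functions as follows.

\begin{defi}[\cite{CHST15}]
A partial function $\psi$ \emph{pdominates} a partial function $\phi$ iff almost every $x\in\dom(\phi)$ satisfies $\phi(x)<\psi(y)$ for some $y\in\dom(\psi)$ with $y\le x$. A set $A$ is \emph{pdominant} iff a single partial $A$-recursive function pdominates all partial recursive functions.
\end{defi}

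\noindent
They showed that the halves of Chaitin's $\Omega$ and some low r.e.\ sets are pdominant, while some high r.e.\ sets are not. Their main lowness result \cite[Theorem 4.1]{CHST15} is that a pdominant set cannot be low for Martin-L\"of randomness; in other words, it lowers prefix-free complexity by an unbounded amount. They asked whether a pdominant set can be low for $\Omega$, that is, leave $\Omega$ Martin-L\"of random, and whether it can have hyperimmune-free degree. Zhao \cite{Zh26} recently showed that two density weakenings of pdominance hold for all sets. The two questions appear to have remained open.

The present work answers both questions negatively and determines how pdominance is related to the compression of $\Omega$. Write $C$ for plain and $H$ for prefix-free Kolmogorov complexity, and let
\[
 d^A(n)=\max_{m\le n}\bigl(m-H^A(\Omega\uhr m)\bigr)
\]
be the randomness deficiency of $\Omega$ relative to $A$. It is bounded iff $A$ is low for $\Omega$. The results are the following.
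\begin{itemize}
\item A set $A$ is pdominant iff $C(\Omega\uhr n)-C^A(\Omega\uhr n)\to\infty$ (Theorem~\ref{th:char}). For infinite recursive $R$, the set $\Omega\cap R$ is pdominant iff $\sum_n2^{-|R\cap[0,n)|}<\infty$ (Theorem~\ref{th:fragment}).
\item Every pdominant set computes a function $F$ such that no function dominating $F$ is low for $\Omega$ (Theorem~\ref{th:speed}). This settles the two questions at once.
\item For nondecreasing $f$, some pdominant $A$ satisfies $d^A(n)\le f(n)+O(1)$ iff $f(n)/\log^*n\to\infty$ (Theorem~\ref{th:logstar}).
\item The rate $\log^*$ remains optimal for r.e.\ sets, even if one bounds the compression of all strings and not only of the prefixes of $\Omega$ (Theorem~\ref{th:re}).
\end{itemize}

Numbers and binary strings are identified by the length-lexicographic order. Logarithms have base $2$, and $\log^*n$ is the number of times one has to apply $\log$ to $n$ to reach a value at most $1$. The class of sequences extending $\sigma$ is $[\sigma]$, and $\mu$ is the uniform measure. Throughout, $\Omega$ is any left-r.e.\ Martin-L\"of random real and $\Omega_0\le\Omega_1\le\ldots$ is a recursive sequence of rationals in $[0,1)$ converging to it. Reals are identified with their binary expansions and with sets. An \emph{$A$-r.e.\ semimeasure} is a function $\nu\ge0$ which is approximable from below relative to $A$ and satisfies $\sum_x\nu(x)\le1$. The following standard facts are used \cite{DH10,LV08,Nie09}.
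\begin{itemize}
\item[(F1)] Every $A$-r.e.\ semimeasure satisfies $\nu(x)=O(2^{-H^A(x)})$. For a uniform family of them, $\nu_n(x)=O(2^{-H^A(x|n)})$.
\item[(F2)] $H(x,y\,|\,n)=H(y\,|\,n)+H(x\,|\,y,H(y|n),n)+O(1)$.
\item[(F3)] $X$ is Martin-L\"of random relative to $A$ iff $H^A(X\uhr n)\ge n-O(1)$ iff $H^A(X\uhr n)-n\to\infty$.
\item[(F4)] If $X$ is Martin-L\"of random relative to $A$ and $R$ is recursive and coinfinite, then deleting from $X$ the positions in $R$ gives a sequence which is Martin-L\"of random relative to $A\oplus(X\cap R)$.
\item[(F5)] Every nonempty $\Pi^0_1$-class has a member which is low for $\Omega$ \cite{DHMN05}.
\end{itemize}
By padding a program to a prescribed length and putting a self-delimiting code of $k\ge1$ in front of it, one also gets
\begin{equation}\label{eq:CH}
\begin{aligned}
 C^A(x)\le n-k\ &\Rightarrow\ H^A(x|n)\le n-k+2\log k+O(1),\\
 H^A(x|n)\le n-k\ &\Rightarrow\ C^A(x)\le n-k+2\log k+O(1).
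\end{aligned}
\end{equation}
In particular one has Levin's formula $H(x\,|\,C(x))=C(x)+O(1)$.

It is convenient to restate pdominance in terms of one family of counters. Enumerate the domain of the plain universal machine so that exactly one program appears at each stage $s\ge1$. Let $N_{n,s}$ be the number of programs shorter than $n$ which have appeared by stage $s$, let $N_n<2^n$ be its final value, and let $b(n)$ be the first stage at which this value is reached. So $b$ is a busy beaver function. Parts (a)--(c) below are folklore; see Andreev \cite{An16} for much finer comparisons of this kind.

\begin{prop}\label{pr:basic}
The following statements hold.
\begin{itemize}
\item[(a)] $H(N_n|n)=n+O(1)$.
\item[(b)] For every partial recursive $\phi$ there is a $c$ such that $\phi(x)<b(n+c)$ whenever $x\in\dom(\phi)$ and $x<2^n$.
\item[(c)] For almost all $n$ and all $m\ge2n$, one can uniformly compute $\Omega\uhr n$ from $(N_m,m,n)$ and $N_n$ from $(\Omega\uhr m,n)$.
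\item[(d)] A set $A$ is pdominant iff $n-H^A(N_n|n)\to\infty$.
\end{itemize}
\end{prop}

\begin{proof}
The number $N_n$ can be written with $n$ bits. From $n$ and $N_n$ one can find the first string $y$ with $C(y)\ge n$, and $H(y|n)\ge n-O(1)$ by \eqref{eq:CH}. This gives (a).

If $x<2^n$ and $\phi(x)\ge b(n+c)$, then $N_{n+c}=N_{n+c,\phi(x)}$. It follows that $H(N_{n+c}|n+c)\le n+2\log c+O(1)$, which contradicts (a) when $c$ is large. This gives (b).

Let $c_\Omega(n)$ be the first $s$ such that $\Omega\uhr n$ is a prefix of $\Omega_s$; it can be computed from $\Omega\uhr n$. So (b) gives $c_\Omega(n)\le b(2n)$ for almost all $n$. If $b(n)>c_\Omega(2n)$, then $n$ and $N_n$ determine $\Omega\uhr2n$ and $H(\Omega\uhr2n)\le n+O(\log n)$; this happens only finitely often. Thus, for almost all $n$ and all $m\ge2n$, the string $\Omega\uhr n$ is a prefix of $\Omega_{b(m)}$ and $N_n=N_{n,c_\Omega(m)}$. This gives (c).

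Let $A$ be pdominant. By \cite[Proposition 1.2]{CHST15}, there is a witness $\psi$ for which the condition $y\le x$ can be strengthened to $y\le x/2^k$, for every fixed $k$. Apply this to the function which maps a halting program to the stage at which it appears. For each $k$ and almost all $n$ one obtains a $y<2^{n-k}$ with $\psi(y)>b(n)$. Hence $H^A(N_n|n)\le n-k+2\log k+O(1)$.

Conversely, let $n-H^A(N_n|n)\to\infty$. As $n$ and $N_n$ determine $b(n)$, one has $n-C^A(b(n))\to\infty$ by \eqref{eq:CH}. Let $\psi$ be the plain universal machine with oracle $A$, and let $\phi$ and $c$ be as in (b). If $x\in\dom(\phi)$ is large and $2^{n-1}\le x<2^n$, then $C^A(b(n+c))<n-1$. So some $y<2^{n-1}$ satisfies $\psi(y)=b(n+c)>\phi(x)$.
\end{proof}

\section{Pdominance and Chaitin's $\Omega$}

\noindent
Let $\delta^A(x|n)=H(x|n)-H^A(x|n)$ be the number of bits which the oracle saves on $x$ when $n$ is given. It changes only by $O(1)$ if $n$ is replaced by $m$, where each of $n$ and $m$ can be computed from the other with boundedly many extra bits. The next lemma is a form of Levin's conservation of information \cite{Le74}.

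\begin{lem}\label{le:cons}
Let $\phi$ be partial recursive. If $y=\phi(x,n)$ and $\delta^A(y|n)=d\ge1$, then $\delta^A(x|n)\ge d-2\log d-O(1)$.
\end{lem}

\begin{proof}
By (F2), $H(x\,|\,y,H(y|n),n)=H(x|n)-H(y|n)+O(1)$. Given $n$ and $A$, describe $x$ by a shortest $A$-program $q$ for $y$, a self-delimiting code of $d$, and a shortest program for $x$ given $(y,|q|+d,n)$. Since $|q|+d=H(y|n)$, the total length is at most $H(x|n)-d+2\log d+O(1)$.
\end{proof}

\begin{thm}\label{th:char}
The following are equivalent for every set $A$:
\begin{itemize}
\item[(i)] $A$ is pdominant;
\item[(ii)] $H(\Omega\uhr n\,|\,n)-H^A(\Omega\uhr n\,|\,n)\to\infty$;
\item[(iii)] $C(\Omega\uhr n)-C^A(\Omega\uhr n)\to\infty$.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{pr:basic}, (i) says that $\delta^A(N_n|n)\to\infty$. For large $n$, one can compute $N_{\lfloor n/2\rfloor}$ from $\Omega\uhr n$, and $\Omega\uhr\lfloor n/2\rfloor$ from $n$ and $N_n$. The conditions $n$ and $\lfloor n/2\rfloor$ are interchangeable. So Lemma~\ref{le:cons} shows that (i) and (ii) are equivalent.

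By \eqref{eq:CH} and Levin's formula, (iii) says that $\delta^A(x\,|\,C(x))\to\infty$ as $x$ runs through the prefixes of $\Omega$.

Assume (i), let $x=\Omega\uhr m$ and let $n=C(x)$. Then $n\le m+O(1)$ and $n$ tends to infinity with $m$. For large $m$ one can compute $N_{\lfloor n/3\rfloor}$ from $x$ and $n$, and $\delta^A(N_{\lfloor n/3\rfloor}|n)\to\infty$. Lemma~\ref{le:cons} gives $\delta^A(x|n)\to\infty$, which is (iii).

Assume (iii). For given $n$, let $y$ be the shortest prefix of $\Omega$ with $C(y)\ge n/4$. Its length tends to infinity with $n$. Appending one bit raises $C$ by at most a constant, so $C(y)=n/4+O(1)$ and the conditions $n$ and $C(y)$ are interchangeable. Hence $\delta^A(y|n)\to\infty$. For large $n$ one has $|y|\le n/2$, as $C(\Omega\uhr m)\ge m-O(\log m)$. From $n$ and $N_n$ one can compute $\Omega\uhr\lfloor n/2\rfloor$ and the list of all strings of complexity below $n/4$, and therefore $y$. Lemma~\ref{le:cons} gives $\delta^A(N_n|n)\to\infty$, which is (i).
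\end{proof}

\noindent
The halves of $\Omega$ are special cases of the fragments $\Omega\cap R$ studied by Greenberg, Miller, Nies and Turetsky \cite{GMNT}. To decide which fragments are pdominant, the following version of an argument of Ku\v cera \cite{Ku85} is needed.

\begin{lem}\label{le:kucera}
Let $X$ be Martin-L\"of random relative to $B$, and let $S$ be a recursive set of strings containing infinitely many prefixes of $X$. Let $O_\rho\subseteq[\rho]$, $\rho\in S$, be uniformly $B$-r.e.\ open classes and let $\theta<1$. If $\mu(O_\rho)\le\theta2^{-|\rho|}$ for almost all prefixes $\rho\in S$ of $X$, then $X\notin O_\rho$ for infinitely many of these prefixes.
\end{lem}

\begin{proof}
Take $\theta$ rational and stop the enumeration of each $O_\rho$ before it exceeds the bound. This affects only finitely many prefixes of $X$. Suppose that there is a prefix $\rho_0$ of $X$ such that $X\in O_\rho$ for all prefixes $\rho\in S$ of $X$ extending $\rho_0$. Let $G_0=[\rho_0]$. Given $G_i$, generate it by a prefix-free $B$-r.e.\ set of strings extending $\rho_0$. Let $G_{i+1}$ be the union of the $O_\rho$, where $\rho$ ranges over the minimal extensions in $S$ of the generators. These $\rho$ are pairwise incomparable, so $\mu(G_{i+1})\le\theta\mu(G_i)$. By induction $X$ lies in every $G_i$, which contradicts its randomness.
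\end{proof}

\begin{thm}\label{th:fragment}
Let $R$ be an infinite recursive set and $r(n)=|R\cap[0,n)|$. The following are equivalent:
\begin{itemize}
\item[(i)] $\sum_n2^{-r(n)}<\infty$;
\item[(ii)] every set $A$ with $H^A(\Omega\uhr n\,|\,n)\le n-r(n)+O(1)$ is pdominant;
\item[(iii)] $\Omega\cap R$ is pdominant.
\end{itemize}
\end{thm}

\begin{proof}
If (i) holds, then $H(n)\le r(n)+O(1)$ by (F1). So
\[
 H(\Omega\uhr n\,|\,n)\ge H(\Omega\uhr n)-r(n)-O(1),
\]
and a set $A$ as in (ii) satisfies $\delta^A(\Omega\uhr n\,|\,n)\ge H(\Omega\uhr n)-n-O(1)$. This tends to infinity by (F3), so $A$ is pdominant by Theorem~\ref{th:char}. Furthermore, (ii) implies (iii), since only $n-r(n)$ bits of $\Omega\uhr n$ are not supplied by $\Omega\cap R$.

Now let (i) fail. The idea is that infinitely often the number $n$ already encodes what the oracle says about $\Omega\uhr2n$. The encoding is the one used by Martin-L\"of for complexity oscillations \cite{ML71}. As $r$ is nondecreasing, the sums $p_n=\sum_{m<n}2^{-r(2m)}$ are unbounded and $p_n$ is a multiple of $2^{-r(2n)}$. So $[p_n,p_{n+1})$ is, modulo $1$, the dyadic interval of a string $\tau_n$ of length $r(2n)$. Every sequence extends $\tau_n$ for infinitely many $n$. Let $S$ consist, for all $n$, of the strings of length $2n$ whose bits at the positions in $R$ spell $\tau_n$. Then $S$ is recursive and contains infinitely many prefixes of $\Omega$.

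Let $\nu_n(v)$ be the average of $2^{-H^{X\cap R}(v|n)}$ over $X\in[\rho]$, where $\rho\in S$ has length $2n$. It does not depend on the choice of $\rho$, and the $\nu_n$ are uniformly r.e.\ semimeasures. By (F1) and Proposition~\ref{pr:basic}(a), there is a $k$ with $\nu_n(N_n)\le2^{k-n-1}$ for all $n$.

For $\rho\in S$ of length $2n$, let $v(\rho)$ be the candidate for $N_n$ which the procedure of Proposition~\ref{pr:basic}(c) computes from $\rho$, and put
\[
 O_\rho=\{X\in[\rho]: v(\rho)\text{ is defined and }H^{X\cap R}(v(\rho)\,|\,n)\le n-k\}.
\]
For almost all prefixes $\rho\in S$ of $\Omega$ one has $v(\rho)=N_n$, and then Markov's inequality gives $\mu(O_\rho)\le2^{-|\rho|-1}$. By Lemma~\ref{le:kucera}, $H^{\Omega\cap R}(N_n|n)>n-k$ for infinitely many $n$. So $\Omega\cap R$ is not pdominant.
\end{proof}

\begin{rem}
The bits of $\Omega$ at the squares thus form a pdominant set, while the bits at the powers of two do not. The second example shows that $C$ cannot be replaced by $H$ in Theorem~\ref{th:char}(iii). Indeed, this set $A$ is not low for $\Omega$, and Miller \cite{Mi09} proved that $H(x)-H^A(x)\to\infty$ for every such set.
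\end{rem}

\section{Pdominance and lowness for $\Omega$}

\noindent
Say that $g$ \emph{dominates} $F$ iff $g(s)\ge F(s)$ for almost all $s$. The next result shows that a pdominant set destroys the randomness of $\Omega$ merely through the growth of the functions which it computes.

\begin{thm}\label{th:speed}
Let $A$ be pdominant and $k\ge1$. There is a total $A$-recursive function $F$ such that every function $g$ dominating $F$ satisfies $d^g(n)\ge k\log^*n-O(1)$.
\end{thm}

\begin{proof}
The idea is to use a different counter for each string $\sigma$. The counter of $\sigma$ narrows down the possible continuations of $\sigma$ in $\Omega$ by a constant factor, and these factors multiply.

Let $n(\sigma)$ be the number with binary expansion $1\sigma$. Let $\phi$ map the number with binary expansion $1\tau$, where $|\tau|=n(\sigma)$, to the first $s$ such that $\sigma\tau$ is a prefix of $\Omega_s$. By Proposition~\ref{pr:basic}(b) there is a constant $a$ with the following property:
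\begin{equation}\label{eq:late}
 \text{if }|\tau|=n(\sigma),\ \sigma\tau\prec\Omega\text{ and }s\ge b(n(\sigma)+a),\text{ then }\sigma\tau\prec\Omega_s.
\end{equation}

Put $e=k+a+2$ and $L_n=\{v:C^A(v)<n-e\}$. These sets are uniformly $A$-r.e.\ and $|L_n|<2^{n-e}$. By Proposition~\ref{pr:basic}(d) and \eqref{eq:CH}, there is an $n_0>e$ with $N_n\in L_n$ for all $n\ge n_0$. Let $F(s)$ be the first $t>s$ such that, for every $n$ with $n_0\le n\le s$, the number $N_{n,t}$ is enumerated into $L_n$ within $t$ steps. Every sufficiently large $t$ qualifies, so $F$ is total.

Let $g$ dominate $F$. After a finite change, $g(s)\ge F(s)$ for all $s$. Fix $n\ge n_0$ and put $s_0=n$ and $s_{i+1}=g(s_i)$. Since $s_i<F(s_i)\le s_{i+1}$, each interval $[N_{n,s_i},N_{n,s_{i+1}}]$ contains a member of $L_n$. A number lies in at most two of those intervals which have distinct endpoints. So the set
\[
 D_n=\{s_0\}\cup\{s_{i+1}:N_{n,s_i}<N_{n,s_{i+1}}\}
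\]
has at most $2|L_n|+1<2^{n-e+1}$ elements. It is $g$-r.e.\ uniformly in $n$, and its maximum is at least $b(n)$.

For $n(\sigma)\ge n_0$, let $E_\sigma$ be the set of all $\tau$ of length $n(\sigma)$ such that $\sigma\tau\prec\Omega_s$ for some $s\in D_{n(\sigma)+a}$. Then $|E_\sigma|\le2^{n(\sigma)-k-1}$. If $\sigma\prec\Omega$, then by \eqref{eq:late} some $\tau\in E_\sigma$ satisfies $\sigma\tau\prec\Omega$. Choose $\sigma_0\prec\Omega$ with $n(\sigma_0)\ge n_0$ and let
\[
 P_0=\{\sigma_0\},\qquad P_{j+1}=\{\sigma\tau:\sigma\in P_j\wedge\tau\in E_\sigma\}.
\]
The $P_j$ are uniformly $g$-r.e.\ and $\sum_{\rho\in P_j}2^{-|\rho|}\le2^{-(k+1)j}$. The weights $2^{kj-|\rho|-1}$, for all $j$ and $\rho\in P_j$, therefore add up to at most $1$. By (F1), $H^g(\rho)\le|\rho|-kj+O(1)$ for $\rho\in P_j$.

Each $P_j$ contains a prefix of $\Omega$, and the lengths $m_j$ of these prefixes satisfy $m_j<m_{j+1}\le m_j+2^{m_j+1}$. So $m_{j+1}+3\le2^{m_j+3}$ and $\log^*m_j\le j+O(1)$. For $m_j\le n<m_{j+1}$ it follows that $d^g(n)\ge kj-O(1)\ge k\log^*n-O(1)$.
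\end{proof}

\begin{cor}\label{co:open}
If $A$ is pdominant, then $d^A(n)/\log^*n\to\infty$. A pdominant set is not low for $\Omega$ and does not have hyperimmune-free degree.
\end{cor}

\begin{proof}
Taking $g=F$ gives $d^A(n)\ge d^F(n)-O(1)\ge k\log^*n-O(1)$ for every $k$. If $A$ had hyperimmune-free degree, one could take $g$ recursive, and $\Omega$ would not be Martin-L\"of random.
\end{proof}

\begin{rem}
The statement on hyperimmune-free degrees does not follow from the one on lowness for $\Omega$: there is a set of hyperimmune-free degree relative to which $\Omega$ is not even Schnorr random \cite[Theorem 5.4]{KNS05}. The corollary contains Theorem 4.1 of \cite{CHST15} and, by (F5), also the result there that every nonempty $\Pi^0_1$-class has a member which is not pdominant. As $2$-random sets are low for $\Omega$ \cite{NST05}, the pdominant sets form a null class.
\end{rem}

\section{Pdominant sets and the iterated logarithm}

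\noindent
This section shows that the growth condition in Corollary~\ref{co:open} is exact. The fragments of $\Omega$ cannot show this, because by Theorem~\ref{th:fragment} they need about $\log n$ of the first $n$ bits. The oracle will instead hold a few hash values of long blocks of $\Omega$, chosen so that no short condition can predict them.

Here and in the next section, let $\ell_0=128$ and $\ell_{j+1}=2^{\ell_j/8}$. Then $\ell_{j+1}\ge8\ell_j$ and $\ell_{j+2}\ge2^{\ell_j}$, so $j\le2\log^*\ell_j$.

\begin{thm}\label{th:logstar}
Let $f:\mathbb N\to\mathbb N$ be any nondecreasing function. There is a pdominant set $A$ with $d^A(n)\le f(n)+O(1)$ iff $f(n)/\log^*n\to\infty$.
\end{thm}

\begin{proof}
The condition is necessary by Corollary~\ref{co:open}. Assume now that it holds. Let $n_j=\ell_0+\ldots+\ell_{j-1}$, so that $n_{j+1}\le2\ell_j$. Write $\Omega=x_0x_1x_2\ldots$ with $|x_j|=\ell_j$.

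\medskip\noindent
{\bf The hash functions.}
For $x$ of length $\ell_j$, put $w_{j,n}(x)=\min\{2^{-H(x|n)},2^{-\ell_j/2}\}$. Call a permutation $\pi$ of $\{0,1\}^{\ell_j}$ \emph{balanced} iff
\[
 \sum_{x:\,u\preceq\pi(x)}w_{j,n}(x)\le2^{1-j}
 \quad\text{for all }n<n_{j+2}\text{ and }u\in\{0,1\}^j.
\]
Fix $n,u$ and choose $\pi$ uniformly at random. The events $u\preceq\pi(x)$ have probability $2^{-j}$ and are pairwise nonpositively correlated. So the sum has mean at most $2^{-j}$ and variance at most $2^{-j-\ell_j/2}$. By Chebyshev's inequality, it exceeds $2^{1-j}$ with probability at most $2^{j-\ell_j/2}$. There are at most $2^{\ell_j/8+1+j}$ pairs $(n,u)$, and $2j+1<3\ell_j/8$. Hence a balanced permutation exists.

Being unbalanced is an r.e.\ property. By (F5) there is a sequence $V=(\pi_0,\pi_1,\ldots)$ of balanced permutations which is low for $\Omega$. Let $Z=\pi_0(x_0)\pi_1(x_1)\ldots$ and $\zeta_j=Z\uhr n_j$. As $Z$ is the image of $\Omega$ under a $V$-recursive measure-preserving homeomorphism, it is Martin-L\"of random relative to $V$. Define the \emph{column} $z_i$ by letting $z_i(j)$ be bit number $i$ of $\pi_j(x_j)$ for $j>i$, and $z_i(j)=0$ for $j\le i$. The set to be built is
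\[
 A=V\oplus\bigoplus_iY_i,\qquad\text{where each $Y_i$ is a finite variant of $z_i$.}
\]

\begin{clm}
Every set $A$ of this form is pdominant.
\end{clm}

\begin{proof}
Let $n_{j+1}\le n<n_{j+2}$. Then $H(n)\le\ell_j/4+O(1)$ and
\[
 n_j+\ell_j-O(1)\le H(\Omega\uhr n_{j+1})\le H(n)+H(x_j|n)+n_j+O(1).
\]
So $w_{j,n}(x_j)=2^{-H(x_j|n)}$ for large $n$.

For $1\le k\le j$, give the weight $2^{k-1}w_{j,n}(x)$ to each $x$ such that $\pi_j(x)$ begins with $Y_0(j)\ldots Y_{k-1}(j)$. As $\pi_j$ is balanced, this is an $A$-r.e.\ semimeasure, uniformly in $n$ and $k$. For fixed $k$ and large $n$, the string $x_j$ is among these $x$. Then (F1) gives $\delta^A(x_j|n)\ge k-2\log k-O(1)$. Thus $\delta^A(x_j|n)\to\infty$, and $\delta^A(\Omega\uhr n\,|\,n)\to\infty$ by Lemma~\ref{le:cons}. Theorem~\ref{th:char} applies.
\end{proof}

\noindent
{\bf The choice of the finite variants.}
Put $e(0)=0$ and $e(j)=f(n_{j-1})$ for $j\ge1$; then $e(j)/j\to\infty$. Let $B_k=V\oplus z_0\oplus\ldots\oplus z_{k-1}$, and let $Z^k$ be $Z$ with the bits of the first $k$ columns deleted. By (F4), $Z^k$ is Martin-L\"of random relative to $B_k$. At most $kj$ bits are deleted from $\zeta_j$, so $H^{B_k}(\zeta_j)\ge n_j-kj-O(1)$. Therefore
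\begin{equation}\label{eq:semi}
 \nu(\zeta_j)=O(2^{kj-n_j})\quad\text{for every $B_k$-r.e.\ semimeasure $\nu$.}
\end{equation}

Suppose that $Y_0,\ldots,Y_{k-1}$ have been chosen. Let $\nu_k(\sigma)$ be the expected value of $2^{-H^{V\oplus\bigoplus_iY_i}(\sigma)}$ when $Y_k,Y_{k+1},\ldots$ are chosen by tossing a fair coin. This is a $B_k$-r.e.\ semimeasure, so by \eqref{eq:semi} the sum
\[
 T_k=\sum_j2^{n_j-e(j)}\nu_k(\zeta_j)
\]
is finite.

\begin{clm}\label{cl:step}
For every $\varepsilon>0$ there is a finite variant $Y_k$ of $z_k$ such that $T_{k+1}\le T_k+3\varepsilon$.
\end{clm}

\begin{proof}
First replace the coefficients by recursive ones. Let $a_j=2^{n_j-e(j)}$ for $j\le J$ and $a_j=2^{n_j-(k+3)j}$ for $j>J$. By \eqref{eq:semi}, one can take $J$ so large that $a_j\ge2^{n_j-e(j)}$ for all $j$ and
\[
 \sum_ja_j\nu_k(\zeta_j)<T_k+\varepsilon.
\]
For any sequence $W$, let $\nu^W$ be the semimeasure $\nu_{k+1}$ which results from the choice $Y_k=W$. Let $\bar\nu^W_p$ be the average of $\nu^{W'}$ over the $2^p$ sequences $W'$ which agree with $W$ from position $p$ onwards. It is $(B_k\oplus W)$-r.e.\ uniformly in $p$ and $W$, it does not depend on $W\uhr p$, and its mean over $W$ is $\nu_k$. It suffices to find a $p$ with $\sum_ja_j\bar\nu^{z_k}_p(\zeta_j)\le T_k+3\varepsilon$, for then one of the $2^p$ variants of $z_k$ does as well as the average.

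Consider the terms with $j>p$. The function $\sum_p2^{-p-1}\bar\nu^{z_k}_p$ is a $B_{k+1}$-r.e.\ semimeasure. By \eqref{eq:semi} there is a $c$ such that, for all $p\ge J$,
\[
 \sum_{j>p}a_j\bar\nu^{z_k}_p(\zeta_j)\le c\,2^p\sum_{j>p}4^{-j}\le c\,2^{-p}.
\]
This is below $\varepsilon$ for almost all $p$.

Consider the terms with $j\le p$. For $\sigma$ of length $n_p$, put
\[
 t_p(\sigma,W)=\sum_{j\le p}a_j\bar\nu^W_p(\sigma\uhr n_j),
\]
and fix a rational $q$ with $T_k+\varepsilon<q<T_k+2\varepsilon$. Let $S$ consist, for all $p>k$, of the strings $\rho$ which are as long as the part of $Z^k$ coming from $\zeta_p$. Using $B_k$, one can reinsert the deleted bits into $\rho$ and get a string $\sigma$ of length $n_p$. For $X\in[\rho]$, let $W_X$ be read off from $X$ in the same way as $z_k$ is read off from $Z^k$. Put
\[
 O_\rho=\{X\in[\rho]:t_p(\sigma,W_X)>q\}.
\]
These classes are uniformly $B_k$-r.e.\ and open. The bits $W_X(j)$ with $j\ge p$ lie at distinct positions beyond $\rho$. If $\rho$ is a prefix of $Z^k$, then $\sigma=\zeta_p$, so the mean of $t_p(\sigma,W_X)$ over $[\rho]$ is below $T_k+\varepsilon$. By Markov's inequality, $O_\rho$ then has relative measure at most $(T_k+\varepsilon)/q<1$ in $[\rho]$. Lemma~\ref{le:kucera}, applied to $Z^k$ and $B_k$, gives infinitely many $p$ with $t_p(\zeta_p,z_k)\le q$. Any sufficiently large one of them is as required.
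\end{proof}

\noindent
Choose $Y_0,Y_1,\ldots$ successively by Claim~\ref{cl:step} with $\varepsilon=2^{-k}$. Then $T_k\le T_0+6$ for all $k$. A shortest $A$-program for $\zeta_j$ queries only finitely many $Y_i$, so $\nu_k(\zeta_j)\ge2^{-H^A(\zeta_j)}$ for large $k$. It follows that $H^A(\zeta_j)\ge n_j-e(j)-O(1)$. Since $V\le_TA$, the same bound holds for $H^A(\Omega\uhr n_j)$. For $n_{j-1}\le n<n_j$ one concludes that
\[
 H^A(\Omega\uhr n)\ge H^A(\Omega\uhr n_j)-(n_j-n)-O(1)\ge n-f(n)-O(1).
\]
As $f$ is nondecreasing, $d^A(n)\le f(n)+O(1)$. This proves Theorem~\ref{th:logstar}.
\end{proof}

\section{R.e.\ sets and lowness for prefix-free complexity}

\noindent
A set $A$ is \emph{low for $H$ up to $f$} iff $H(x)\le H^A(x)+f(|x|)+O(1)$ for all strings $x$. Notions of this kind were studied by Hirschfeldt and Weber \cite{HW12} and by Herbert \cite{He13}. If $f$ is nondecreasing, such a set satisfies $d^A(n)\le f(n)+O(1)$. By Corollary~\ref{co:open}, it can then be pdominant only if $f(n)/\log^*n\to\infty$. The next result shows that this bound is optimal already for r.e.\ sets.

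\begin{thm}\label{th:re}
For every unbounded nondecreasing recursive function $h$ there is a pdominant r.e.\ set which is low for $H$ up to $h(n)\log^*n$.
\end{thm}

\begin{proof}
The complement of $A$ will be a set of stages along which $N_{n,s}$ takes only $o(2^n)$ values. To achieve this, time is cut into epochs and most epochs are enumerated into $A$. Doing so destroys the oracle computations found during the epoch. As in the usual cost function constructions \cite{Nie09}, these computations have already been paid for. So the epochs which are kept must carry a small fraction of the changes of each counter, but not too small a fraction of the weight of the computations. They are selected by the greedy rule for balancing vectors \cite{AS16}.

\medskip\noindent
{\bf Parameters and epochs.}
A number $n$ has \emph{scale} $j$ iff $\ell_j\le n<\ell_{j+1}$. A program $p$ for the prefix-free universal oracle machine has \emph{class} $i$ iff $\ell_{i-1}\le|p|<\ell_i$, where $\ell_{-1}=0$. Put
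\[
 k_j=\max\{1,\min\{j,\lfloor\sqrt{h(j)}\rfloor\}\},\qquad
 \theta_j=2^{-k_j},\qquad
 M_i=2^{i+4+k_0+\ldots+k_i}.
\]
The $k_j$ are nondecreasing and unbounded, and $\log M_i=O(i^2+1)$.

Let $Q_j$ consist of the stages $s\le j$, together with the stages $s$ at which, for some $n$ of a scale $i\le j$, the value $N_{n,s}$ changes to a multiple of $2^{n-\ell_i/2}$. These sets are uniformly recursive, $Q_j\subseteq Q_{j+1}$, and
\[
 |Q_j|\le j+1+\sum_{i\le j}2^{5\ell_i/8}=o(2^{\ell_j}).
\]
A \emph{$j$-epoch}, or epoch of scale $j$, is a maximal interval of stages disjoint from $Q_j$. Epochs of different scales count as different even if they are the same interval. Each $j$-epoch is contained in an $i$-epoch for every $i<j$, and exactly one $j$-epoch is infinite. A finite epoch $E$ \emph{ends} at stage $\max E+1$. Only epochs of scale below $s$ can end at stage $s$.

For $n$ of scale $j$ and a $j$-epoch $E$, let $2^nv_n(E)$ be the number of $s\in E$ with $N_{n,s}\ne N_{n,s-1}$. The counters increase by at most one per stage, so
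\begin{equation}\label{eq:vn}
 v_n(E)\le2^{-\ell_j/2}\qquad\text{and}\qquad\sum_Ev_n(E)\le1.
\end{equation}

\medskip\noindent
{\bf Construction.}
During the construction, computations are \emph{charged}. A charge records a program $p$, its output, and the current stage as its \emph{date}. It has the class of $p$ and the weight $2^{-|p|}$, and it is \emph{live} as long as its date is not in $A$. For each $j$ there is a vector $\mathbf D_j$, initially zero. It has one coordinate for each $n$ of scale $j$ and one for each class $i\ge j$; norms and inner products are Euclidean. Stage $s$ has two steps.

In the first step, the epochs ending at $s$ are treated in order of decreasing scale. Each is either \emph{kept} or \emph{discarded}, and discarding $E$ means enumerating all its members into $A$. A $j$-epoch $E$ is \emph{protected} iff it contains the date of a charge of class below $j$. Protected epochs are kept. Otherwise $E$ is \emph{free}. In this case, let $w_i(E)$ be the total weight of the currently live charges of class $i$ dated in $E$. Let $\mathbf v(E)$ be the vector with the coordinates $v_n(E)$ for $n$ of scale $j$ and $2^{-i}w_i(E)/M_i$ for $i\ge j$; only finitely many are nonzero.
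\begin{itemize}
\item If $\langle\mathbf D_j,\mathbf v(E)\rangle\le0$, keep $E$ and add $(1-\theta_j)\mathbf v(E)$ to $\mathbf D_j$.
\item Otherwise discard $E$ and subtract $\theta_j\mathbf v(E)$ from $\mathbf D_j$.
\end{itemize}

In the second step, consider each program $p$ with $|p|\le s$ which has no live charge. Charge it if it halts with the current oracle within $s$ steps and queries only numbers below $s$.

\medskip\noindent
{\bf Verification.}
Let $G_i$ denote the total weight of the charges of class $i$ made so far.

\begin{clm}\label{cl:live}
At every moment, the live charges have total weight at most $1$. Every program which halts with oracle $A$ is charged with its true output.
\end{clm}

\begin{proof}
If a number below $s$ enters $A$ after stage $s$, then it belongs to a discarded epoch which ends after $s$. This epoch contains $s$. So every live charge belongs to a computation which is valid for the current oracle. Distinct live charges have distinct programs, and the first statement follows from Kraft's inequality. If $p$ halts with oracle $A$, then at every large stage it halts in the same way with the current oracle. At such a stage it either has a live charge with this output or receives one.
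\end{proof}

\begin{clm}\label{cl:bound}
After every stage, $\|\mathbf D_j\|\le2^{1-j}$ for all $j$ and $G_i\le M_i^2$ for all $i$.
\end{clm}

\begin{proof}
Assume that $G_i\le M_i^2$ for all $i$ when stage $s$ begins, and consider the moment after its first step. By the choice of signs, treating a free $j$-epoch $E$ increases $\|\mathbf D_j\|^2$ by at most $\|\mathbf v(E)\|^2$. One has $w_i(E)\le1$ and $\sum_Ew_i(E)\le G_i$, the sum being over the free $j$-epochs treated so far. Together with \eqref{eq:vn}, this gives
\[
 \|\mathbf D_j\|^2\le\ell_{j+1}2^{-\ell_j/2}+\sum_{i\ge j}4^{-i}\le4^{1-j}.
\]

Fix $i$. Let $G_{i,j}$ be the total weight of the charges of class $i$ whose date does not lie in a discarded epoch of scale at least $j$. Then $G_{i,0}\le1$ by Claim~\ref{cl:live}, and $G_{i,i+1}=G_i$ because protected epochs are kept. For $j\le i$, let $\alpha$ and $\beta$ be the sums of $w_i(E)$ over the free $j$-epochs which have been kept and discarded, respectively.

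When a $j$-epoch $E$ is treated, all epochs of larger scale which meet $E$ have been treated, and none of smaller scale has. So $w_i(E)$ counts exactly those charges of class $i$ dated in $E$ whose date lies in no discarded epoch of scale above $j$. Hence $\alpha\le G_{i,j}$ and $G_{i,j+1}=G_{i,j}+\beta$.

The coordinate of $\mathbf D_j$ for class $i$ is $2^{-i}((1-\theta_j)\alpha-\theta_j\beta)/M_i$. The bound on $\|\mathbf D_j\|$ therefore gives $\theta_j\beta\le(1-\theta_j)G_{i,j}+2^{i+1-j}M_i$, that is,
\[
 G_{i,j+1}\le2^{k_j}\bigl(G_{i,j}+2^{i+1-j}M_i\bigr).
\]
Applying this for $j=0,\ldots,i$ yields
\[
 G_i\le2^{k_0+\ldots+k_i}(1+2^{i+2}M_i)\le M_i^2/2.
\]
The second step of the stage adds at most $1$ to $G_i$, so $G_i\le M_i^2$ remains true.
\end{proof}

\begin{clm}
The set $A$ is pdominant.
\end{clm}

\begin{proof}
The stage $\max Q_j$ is at least $j$. It lies in no epoch of scale at least $j$ and in no finite epoch of smaller scale, so it is not in $A$. Thus $A$ is coinfinite, and $N_n$ belongs to the uniformly $A$-r.e.\ set $L_n=\{N_{n,s}:s\notin A\}$.

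Let $n$ have scale $j$. Each member of $L_n$ is either the value of the counter at a stage in $Q_j$ or arises from a change during a $j$-epoch which is never discarded. So
\[
 2^{-n}|L_n|\le2^{-\ell_j}|Q_j|+\sum\{v_n(E):E\text{ is a $j$-epoch which is never discarded}\}.
\]
The coordinate $n$ of $\mathbf D_j$ is at most $2^{1-j}$. By \eqref{eq:vn}, the free epochs which are kept thus contribute at most $\theta_j+2^{1-j}$. By Claim~\ref{cl:bound}, the number of charges of class below $j$ is at most $\sum_{i<j}M_i^22^{\ell_i}\le jM_j^2\ell_j^8$. So the protected epochs and the infinite epoch contribute at most $(jM_j^2\ell_j^8+1)2^{-\ell_j/2}$.

All these bounds tend to $0$. For each $k$ and almost all $n$ one therefore has $|L_n|\le2^{n-k}$ and $H^A(N_n|n)\le n-k+2\log k+O(1)$. Proposition~\ref{pr:basic}(d) applies.
\end{proof}

\begin{clm}\label{cl:low}
The set $A$ is low for $H$ up to $h(n)\log^*n$.
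\end{clm}

\begin{proof}
For each charge of a program $p$ of class $i$, give its output the weight $2^{-|p|-i-1}/M_i^2$. By Claim~\ref{cl:bound}, this defines an r.e.\ semimeasure. Let $i$ be the class of a shortest $A$-program for $x$. Then (F1) and Claim~\ref{cl:live} give
\[
 H(x)\le H^A(x)+i+2\log M_i+O(1)\le H^A(x)+O((i+1)k_i).
\]
Since $\ell_{i-1}\le H^A(x)\le2|x|+O(1)$, for almost all $x$ one has $i=O(\log^*|x|)$ and $k_i\le\sqrt{h(|x|)}$. So the last term is at most $h(|x|)\log^*|x|$ for almost all $x$.
\end{proof}

\noindent
The last two claims prove Theorem~\ref{th:re}.
\end{proof}

\begin{rem}
The proof of Claim~\ref{cl:low} also gives $H(x)\le2H^A(x)+O(1)$. So $A$ is jump traceable and, being r.e., superlow \cite{Nie09}. Theorem~\ref{th:re} therefore strengthens the construction of a superlow pdominant r.e.\ set in \cite[Section 5]{CHST15}.
\end{rem}

\noindent
Theorem~\ref{th:logstar} allows arbitrary bounds but controls only the prefixes of $\Omega$, whereas Theorem~\ref{th:re} controls all strings but needs a recursive $h$. Whether the two can be combined is left open.

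\begin{oprob}
Let $f$ be nondecreasing with $f(n)/\log^*n\to\infty$. Is some pdominant set low for $H$ up to $f$?
\end{oprob}

\end{document}
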